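\documentclass[a4paper, 10pt]{amsart}
\usepackage{amsmath, amssymb, hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{lemma}[theorem]{\bf Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{\bf Remark}

\DeclareMathOperator{\supp}{supp}
\newcommand{\bdot}{\boldsymbol{\cdot}}

\numberwithin{equation}{section}

\begin{document}

\title[Seminormal monoids of product-one sequences]{On the seminormality of the monoid \\ of product-one sequences: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the monoid $\mathcal B (G)$ of product-one sequences over a finite group $G$. A theorem of Oh states that three conditions are equivalent: the commutator subgroup of $G$ has at most two elements, $\mathcal B (G)$ is seminormal, and the class semigroup of $\mathcal B (G)$ is a union of groups. We give a short proof from the definitions. Seminormality forces $x^2yx^{-1}$ to be a product of $x,y$ in some order, and $xyx^{-1}zx$ to be a product of $x,y,z$ in some order. These two facts leave room for only one non-trivial commutator. We also recover the extension to infinite groups due to Fadinger and Zhong.
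\end{abstract}

\maketitle

\section{Introduction} \label{1}

Let $G$ be a finite group. A finite multiset of elements of $G$ is called a product-one sequence if some ordering of it multiplies to the identity, and these sequences form a commutative monoid $\mathcal B (G)$ under concatenation. This monoid is Krull, and its class semigroup is a group, precisely when the commutator subgroup $G'$ is trivial (\cite[Theorem 3.2]{Cz-Do-Ge16}, \cite[Proposition 3.4]{Oh20}). The main result of Oh's paper \cite{Oh19} (Corollary 3.12 there) treats the next case. It says that each of the properties ``$\mathcal B (G)$ is seminormal'' and ``the class semigroup is Clifford'' is equivalent to $|G'| \le 2$, and that the product-one sequences are then exactly the sequences with idempotent class. For recent work building on it, see \cite{Oh26, Oh-Ya26}.

The difficulty lies in proving the bound $|G'| \le 2$. In \cite{Oh19} one first describes the idempotents and maximal subgroups of the class semigroup, and shows that seminormality makes it Clifford. A counterexample is then reduced to a minimal $2$-group, a structure theorem for such groups \cite[Theorem 139.A]{Be-Ja11} is applied, and five cases are excluded. Two later papers contain other proofs of parts of the result. Geroldinger and Zhong \cite[Theorem 1.1]{Ge-Zh19} showed that seminormality and the Clifford property are equivalent for all C-monoids. Fadinger and Zhong \cite[Theorem 3.14]{Fa-Zh23} showed that seminormality and $|G'| \le 2$ are equivalent for all groups, finite or not. They work directly with sequences, and obtain that squares are central through a series of cases, each with its own test sequence.

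In Section \ref{3} we prove Oh's result in full (Theorem \ref{3.5}), without using any theorem from the literature. The simplification comes from Lemma \ref{3.3}: if $\mathcal B (G)$ is seminormal, then adding $|G|$ further copies of a term to a sequence creates no new products. Its proof is a single factorization. Applied to two terms, the lemma shows at once that squares are central. Applied to three terms, chosen by the pigeonhole principle, it gives $|G'| \le 2$. No reduction to subgroups and no theory of $p$-groups is involved. The remaining two implications are the easy ones, so we need nothing about the structure of the class semigroup, not even its finiteness. Remark \ref{3.6} records which ideas come from earlier work. In Section \ref{4}, which is not needed for Theorem \ref{3.5}, we derive the result of Fadinger and Zhong in the same way.

\section{Background on sequences, seminormality, and class semigroups} \label{2}

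We keep the notation of \cite{Oh19}. In this section $G$ is any group, with identity $1_G$.

\smallskip
\noindent
{\bf Groups.} The commutators $[x,y] = xyx^{-1}y^{-1}$ generate the subgroup $G'$, and $\mathsf Z (G)$ is the center of $G$.

\smallskip
\noindent
{\bf Sequences.} A {\it sequence} is an element $S = g_1 \bdot \ldots \bdot g_{\ell}$ of the free abelian monoid $\mathcal F (G)$ with basis $G$. We write $\supp (S) = \{g_1, \ldots, g_{\ell}\}$, and $S^{[k]}$ for the $k$th power of $S$ in $\mathcal F (G)$. The set $\pi (S) \subset G$ consists of the products of $g_1, \ldots, g_{\ell}$ in all possible orders, the empty product being $1_G$. These products agree modulo $G'$, so $|\pi (S)| \le |G'|$. The {\it monoid of product-one sequences} is
\[
  \mathcal B (G) = \{ S \in \mathcal F (G) \mid 1_G \in \pi (S) \} \,.
\]
A product equal to $1_G$ keeps this value when its factors are shifted cyclically. Hence, for $g \in G$,
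\begin{equation} \label{shift}
  g \in \pi (S) \quad \text{if and only if} \quad S \bdot g^{-1} \in \mathcal B (G) \,.
\end{equation}

\smallskip
\noindent
{\bf Seminormality.} The monoid $\mathcal B (G)$ is {\it seminormal} if it contains every element $T$ of its quotient group for which $T^{[2]}, T^{[3]} \in \mathcal B (G)$. Any such $T$ has non-negative multiplicities, and so lies in $\mathcal F (G)$. If $\mathcal B (G)$ is seminormal, then for all $T \in \mathcal F (G)$ and $m \ge 1$,
\begin{equation} \label{consecutive}
  T^{[m]}, \, T^{[m+1]} \in \mathcal B (G) \quad \text{implies} \quad T \in \mathcal B (G) \,.
\end{equation}
Indeed, $T$ lies in the quotient group, and $T^{[k]} \in \mathcal B (G)$ for all $k \ge m^2$. There is no largest $k \ge 1$ with $T^{[k]} \notin \mathcal B (G)$, since the square and the cube of this power would lie in $\mathcal B (G)$.

\smallskip
\noindent
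{\bf The class semigroup.} For $S, S' \in \mathcal F (G)$, write $S \sim S'$ if, for each $T \in \mathcal F (G)$, either both or neither of $S \bdot T$ and $S' \bdot T$ belong to $\mathcal B (G)$. This is a congruence, and $\mathcal B (G)$ is a union of its classes (take $T$ empty). The classes $[S]$, with $[S] + [T] = [S \bdot T]$, form the {\it class semigroup} $\mathcal C = \mathcal C \big( \mathcal B (G), \mathcal F (G) \big)$. Its set of idempotents is $\mathsf E (\mathcal C)$. It is a {\it Clifford semigroup} if each of its elements lies in a subgroup, whose identity may be any idempotent.

\section{On seminormality and the Clifford property} \label{3}

\centerline{\it In this section, $G$ is a finite group of order $n$.}
\medskip

Finiteness is used only through the identity $g^n = 1_G$, and not at all in Lemma \ref{3.1} and Proposition \ref{3.4}. The identity shows that
\begin{equation} \label{power}
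  S^{[n]} \in \mathcal B (G) \quad \text{for every} \quad S \in \mathcal F (G) \,.
\end{equation}
We first dispose of the two easy implications.

\begin{lemma} \label{3.1}
Suppose that $|G'| \le 2$. If $S \in \mathcal F (G)$, $U \in \mathcal B (G)$, and $\supp (U) \subset \supp (S)$, then $S \bdot U \sim S$.
\end{lemma}

\begin{proof}
Let $T \in \mathcal F (G)$ and $V = S \bdot T$. Then $\pi (V) \subset \pi (V \bdot U)$, and it is enough to prove equality. If the terms of $V$ commute pairwise, then so do those of $V \bdot U$, and both sets are singletons. Otherwise, two non-commuting terms can be placed at the front in either order, so that $|\pi (V)| \ge 2 \ge |G'| \ge |\pi (V \bdot U)|$.
\end{proof}

\begin{proposition} \label{3.2}~
\begin{enumerate}
\item If $|G'| \le 2$, then $\mathcal C$ is Clifford and $\mathcal B (G) = \{ S \in \mathcal F (G) \mid [S] \in \mathsf E (\mathcal C) \}$.

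\item If $\mathcal C$ is Clifford, then $\mathcal B (G)$ is seminormal.
\end{enumerate}
\end{proposition}

\begin{proof}
1. Let $S \in \mathcal F (G)$. Lemma \ref{3.1} with $U = S^{[n]}$ gives $(n+1)[S] = [S]$, so the positive multiples of $[S]$ form a cyclic group. If $S \in \mathcal B (G)$, then the lemma with $U = S$ gives $2[S] = [S]$. Conversely, $2[S] = [S]$ implies $S \sim S^{[n]} \in \mathcal B (G)$.

\smallskip
2. Let $T \in \mathcal F (G)$ with $T^{[2]}, T^{[3]} \in \mathcal B (G)$, so that $T^{[n+1]} \in \mathcal B (G)$. If $[W]$ is the inverse of $[T]$ in a subgroup of $\mathcal C$, then
\[
  T \ \sim \ T \bdot (T \bdot W)^{[n]} \ = \ T^{[n+1]} \bdot W^{[n]} \ \in \ \mathcal B (G)
\]
by \eqref{power}. Thus $T \in \mathcal B (G)$.
\end{proof}

The next lemma is the key to the remaining implication.

\begin{lemma} \label{3.3}
Suppose that $\mathcal B (G)$ is seminormal. Then $\pi \big( x^{[n+1]} \bdot S \big) \subset \pi (x \bdot S)$ for all $x \in G$ and $S \in \mathcal F (G)$. In particular, $G$ has the following two properties.
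\begin{itemize}
\item[{\bf P1.}] $x^2yx^{-1} \in \pi (x \bdot y)$ for all $x, y \in G$.

\item[{\bf P2.}] $xyx^{-1}zx \in \pi (x \bdot y \bdot z)$ for all $x, y, z \in G$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $g \in \pi \big( x^{[n+1]} \bdot S \big)$ and $R = S \bdot g^{-1}$, so that $x^{[n+1]} \bdot R \in \mathcal B (G)$. By \eqref{power}, both
\[
  (x \bdot R)^{[n]} \quad \text{and} \quad (x \bdot R)^{[n+1]} = \big( x^{[n+1]} \bdot R \big) \bdot R^{[n]}
\]
lie in $\mathcal B (G)$. Hence $x \bdot R \in \mathcal B (G)$ by \eqref{consecutive}, and $g \in \pi (x \bdot S)$ by \eqref{shift}. For {\bf P1} and {\bf P2}, write $x^{-1} = x^{n-1}$.
\end{proof}

\begin{proposition} \label{3.4}
If $G$ satisfies {\bf P1} and {\bf P2}, then $|G'| \le 2$.
\end{proposition}

\begin{proof}
By {\bf P1}, $x^2yx^{-1}$ equals $xy$ or $yx$, which means that $y$ commutes with $x$ or with $x^2$. So all squares are central. Then $G/\mathsf Z (G)$ has exponent at most $2$ and is abelian, so all commutators are central. Therefore
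\begin{equation} \label{rules}
  [x,yz] = [x,y] \, y[x,z]y^{-1} = [x,y][x,z] \,, \qquad [x,y]^2 = [x,y^2] = 1_G \,, \qquad [y,x] = [x,y] \,,
\end{equation}
and exchanging two adjacent factors of a product multiplies it by their commutator.

Assume that $|G'| > 2$. As commutators have order at most $2$, there are two distinct non-trivial commutators $[a,b]$ and $[c,d]$. No group is a union of two proper subgroups, so some $g \in G$ commutes with neither $b$ nor $c$. The entries of the list
\[
  [a,b], \quad [b,g], \quad [g,c], \quad [c,d]
\]
are non-trivial and not all equal, so two neighbors differ. Neighbors share an argument, and thus we have found $x,y,z \in G$ such that $u = [x,y]$ and $v = [x,z]$ are non-trivial and distinct.

Put $t = [y,z]$. Replacing $z$ by $xz$ multiplies $t$ by $u$, replacing $y$ by $xy$ multiplies $t$ by $v$, and neither replacement changes $u$ or $v$. The four distinct elements $t, tu, tv, tuv$ cannot all lie in $\{1_G, u, v\}$. So we may suppose that $1_G, u, v, t$ are pairwise distinct.

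With $p = xyz$ we have $xyx^{-1}zx = pv$. We compare this element with the six products in $\pi (x \bdot y \bdot z)$:
\begin{equation} \label{table}
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|cccccc}
  \text{product}                   & xyz     & yxz   & yzx     & xzy   & zxy     & zyx  \\ \hline
  \text{value}                     & p       & pu    & puv     & pt    & ptv     & ptuv \\
  \text{equals $pv$ exactly when}  & v = 1_G & u = v & u = 1_G & t = v & t = 1_G & t = u
\end{array}
\end{equation}
None of the equations in the last row holds, and this contradicts {\bf P2}.
\end{proof}

The cycle of implications is now closed, and we obtain \cite[Corollary 3.12]{Oh19}.

\begin{theorem}[Oh] \label{3.5}
For a finite group $G$, each of the conditions below implies the other two.
\begin{enumerate}
\item[(a)] $|G'| \le 2$.

\item[(b)] The monoid $\mathcal B (G)$ is seminormal.

\item[(c)] The class semigroup $\mathcal C = \mathcal C \big( \mathcal B (G), \mathcal F (G) \big)$ is Clifford.
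\end{enumerate}
Under these conditions, $\mathcal B (G) = \{ S \in \mathcal F (G) \mid [S] \in \mathsf E (\mathcal C) \}$.
\end{theorem}

\begin{proof}
Proposition \ref{3.2} gives (a) $\Rightarrow$ (c) $\Rightarrow$ (b) and the last assertion. Lemma \ref{3.3} and Proposition \ref{3.4} give (b) $\Rightarrow$ (a).
\end{proof}

\begin{remark} \label{3.6}
We indicate the sources of the ideas used above.
\begin{enumerate}
\item The dichotomy in Lemma \ref{3.1} is the one in \cite[Theorem 3.10]{Oh20}. Proposition \ref{3.2}.2 adapts the corresponding step of \cite[Theorem 1.1]{Ge-Zh19}, with \eqref{power} in place of the finiteness of $\mathcal C$. Seminormality is applied to two consecutive powers in \cite[Theorem 3.6]{Oh19} and in \cite{Ge-Zh19}. Lemma \ref{3.3} can also be viewed as an elementary instance of the description of seminormal affine monoids by the interiors of their faces (see \cite{Re-Ro01}).

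\smallskip
\item The plan of Proposition \ref{3.4}, to make squares central and then reach a contradiction from three terms, comes from \cite[Theorem 3.11]{Oh19}. So does the device of multiplying one generator into the others. Our list of four commutators replaces the reduction to a minimal $2$-group and the appeal to \cite{Be-Ja11}, and the pigeonhole step replaces the five cases.

\smallskip
\item The list of four commutators is a version of the standard argument for Knoche's theorem \cite{Kn51} that a finite $p$-group whose conjugacy classes have size at most $p$ satisfies $|G'| \le p$. Proposition \ref{3.4} is similar in spirit to the theorem of Curzio, Longobardi, and Maj \cite{Cu-Lo-Ma83} that $|G'| \le 2$ if and only if every product of three elements is preserved by some non-trivial permutation of its factors.
\end{enumerate}
\end{remark}

\section{Seminormality over infinite groups} \label{4}

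For an infinite group, \eqref{power} is not available. However, {\bf P1} and {\bf P2} can still be deduced from seminormality with three test sequences, each of which applies to all choices of the variables. This gives the seminormality criterion of \cite[Theorem 3.14]{Fa-Zh23}. Up to a change of variables, the first two sequences occur in the case analysis of that paper.

\begin{theorem}[Fadinger--Zhong] \label{4.1}
For an arbitrary group $G$, the monoid $\mathcal B (G)$ is seminormal if and only if $|G'| \le 2$.
\end{theorem}

\begin{proof}
If $|G'| \le 2$ and $T^{[2]}, T^{[3]} \in \mathcal B (G)$, then $T \sim T \bdot T^{[2]} \in \mathcal B (G)$ by Lemma \ref{3.1}. Conversely, let $\mathcal B (G)$ be seminormal and $x, y, z \in G$. By Proposition \ref{3.4}, it suffices to verify {\bf P1} and {\bf P2}. In each of the following steps we exhibit two consecutive powers of a sequence $T$ in $\mathcal B (G)$, and then apply \eqref{consecutive} and \eqref{shift}.

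First, let $T = x \bdot x^{-1} \bdot y \bdot w$, where $w^{-1} = x^2yx^{-2}$. For $k \in \{2,3\}$, the equation $x^2y^kx^{-2}w^k(xx^{-1})^{k-2} = 1_G$ shows that $T^{[k]} \in \mathcal B (G)$. Hence
\[
  x^2yx^{-2} \in \pi (x \bdot x^{-1} \bdot y) = \{ xyx^{-1}, \ y, \ x^{-1}yx \} \,,
\]
and $y$ commutes with $x$, $x^2$, or $x^3$. Thus all sixth powers are central.

Second, let $T = x \bdot y \bdot w$, where $w^{-1} = x^2yx^{-1}$. Since $w^{-1}$ is conjugate to $xy$ and $(xy)^6$ is central,
\[
  (xy)^6w^6 = 1_G \quad \text{and} \quad x^2y^2(xy)^5w^7 = w^{-1}(xy)^6w^7 = 1_G \,.
\]
So $T^{[6]}, T^{[7]} \in \mathcal B (G)$, and {\bf P1} follows.

Third, define $p, u, v, t$ from $x, y, z$ as in the proof of Proposition \ref{3.4}. The rules \eqref{rules} and the values in \eqref{table} depend only on {\bf P1}, and they hold for all $x,y,z$. Let $T = x \bdot y \bdot z \bdot w$, where $w^{-1} = xyx^{-1}zx = pv$. Then $\pi (T)$ contains
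\[
  xyzw = v \,, \qquad xzyw = tv \,, \qquad zxyw = t \,.
\]
As $v^2 = 1_G$ and $v(tv)t = 1_G$, we get $T^{[2]}, T^{[3]} \in \mathcal B (G)$, and {\bf P2} follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Be-Ja11}
Y.~Berkovich and Z.~Janko, \emph{Groups of Prime Power Order, Vol.~3}, de Gruyter, 2011.

\bibitem{Cu-Lo-Ma83}
M.~Curzio, P.~Longobardi, and M.~Maj, \emph{Su di un problema combinatorio in teoria dei gruppi}, Atti Accad. Naz. Lincei Rend. Cl. Sci. Fis. Mat. Natur. (8) \textbf{74} (1983).

\bibitem{Cz-Do-Ge16}
K.~Cziszter, M.~Domokos, and A.~Geroldinger, \emph{The interplay of invariant theory with multiplicative ideal theory and with arithmetic combinatorics}, in: Multiplicative Ideal Theory and Factorization Theory, Springer, 2016; arXiv:1505.06059.

\bibitem{Fa-Zh23}
V.~Fadinger and Q.~Zhong, \emph{On product-one sequences over subsets of groups}, Period. Math. Hungar. \textbf{86} (2023); arXiv:2012.04600.

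\bibitem{Ge-Zh19}
A.~Geroldinger and Q.~Zhong, \emph{A characterization of seminormal C-monoids}, Boll. Unione Mat. Ital. \textbf{12} (2019); arXiv:1809.00570.

\bibitem{Kn51}
H.-G.~Knoche, \emph{\"Uber den Frobenius'schen Klassenbegriff in nilpotenten Gruppen}, Math. Z. \textbf{55} (1951).

\bibitem{Oh20}
J.S.~Oh, \emph{On the algebraic and arithmetic structure of the monoid of product-one sequences}, J. Commut. Algebra \textbf{12} (2020); arXiv:1802.00991.

\bibitem{Oh19}
J.S.~Oh, \emph{On the algebraic and arithmetic structure of the monoid of product-one sequences II}, Period. Math. Hungar. \textbf{78} (2019); arXiv:1802.02851.

\bibitem{Oh26}
J.S.~Oh, \emph{The catenary degree of monoids of product-one sequences}, preprint, 2026; arXiv:2608.01500.

\bibitem{Oh-Ya26}
J.S.~Oh and D.~Yazdonov, \emph{On algebraic and arithmetic properties of monoids of product-$K$ sequences}, preprint, 2026; arXiv:2607.03020.

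\bibitem{Re-Ro01}
L.~Reid and L.G.~Roberts, \emph{Monomial subrings in arbitrary dimension}, J. Algebra \textbf{236} (2001).

\end{thebibliography}

\end{document}
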